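\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\algbox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{Spanning Trees that Preserve Covering Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected unweighted graph has a single spanning tree in
which the covering radius of every set of vertices is at most an absolute
constant times its covering radius in the graph. The tree can be found in
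deterministic polynomial time. The construction rests on a procedure that grows
a forest of well-separated shortest paths while keeping its depth bounded, with
no assumption on the degree or dimension of the graph.

In particular, one spanning tree preserves the optimal $k$-center cost, up to a
constant, for all $k$ at once. It follows that every such graph has a
hierarchical clustering that is within a constant of optimal for every $k$, even
though distances are measured inside the clusters. Earlier techniques give a
factor of $O(\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph with $n$ vertices and edges of unit length.
The \emph{covering radius} of a nonempty set $S\subseteq V$ is
\[
\cov_G(S)=\max_{v\in V}\ \dist_G(v,S),
\]
and the optimal \emph{$k$-center cost} of $G$ is
\[
\opt_k(G)=\min_{1\le |S|\le k}\cov_G(S).
\]
Both quantities can grow a great deal when $G$ is replaced by a spanning tree.
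For example, either rail of a ladder has covering radius $1$. In the
shortest-path tree formed by the two rails and the first rung, it has covering
radius $n/2$.

Dasgupta and Long~\cite{DL} proved that every finite metric space has nested
partitions $\Pi_1,\dots,\Pi_n$ such that $\Pi_k$ has $k$ clusters, each of radius
at most $8\,\opt_k$. See also Charikar, Chekuri, Feder and Motwani~\cite{CCFM}.
When the metric comes from a graph, these clusters need not be connected. One
would like to bound their \emph{strong radius}, which is measured in the
subgraphs they induce. For a single $k$ this costs nothing, as one can take
Voronoi cells. The difficulty is to make the cells nest.

Nested partitions of small strong radius were studied by Busch, Dutta,
Radhakrishnan, Rajaraman and Srinivasagopalan~\cite{BDRRS}, and by Busch, Chen,
Filtser, Hathcock, Hershkowitz and Rajaraman~\cite{BCFHHR}. The second paper
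shows that clusters of strong diameter $\Delta$ can be merged around prescribed
centers at an additive cost of $O(\Delta\log n)$ in radius, improving the
$O(\Delta\log^2 n)$ of the first. Applying this to a sequence of nets gives a
hierarchy of strong radius $O(\log n)\cdot\opt_k$. We know of no better bound
for general graphs. The merging cost is $O(\Delta)$ when the pathwidth is
bounded, and also, for the instances that arise there, when the doubling
dimension is bounded~\cite{BCFHHR}. Drexler et al.~\cite{Drexler} study a
different problem, in which $k$ is fixed and the graph that defines connectivity
is unrelated to the metric.

The known ways of approximating a graph by a spanning tree also lose factors that
grow with $n$. Random spanning trees preserve each distance in expectation within
a factor of $\Theta(\log n)$, by the lower bound of Alon, Karp, Peleg and
West~\cite{AKPW} and the recent upper bound of Hajiaghayi~\cite{Haj}. A
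\emph{universal Steiner tree} preserves the cost of connecting every set of
vertices to a root. It can be built with a loss of $O(\log^7 n)$~\cite{BCFHHR},
and a loss of $\Omega(\log n)$ is necessary~\cite{JLNRS}.

In this paper we show that for covering radii no dependence on $n$ is needed.
There is an absolute constant $C$ such that every connected graph $G$ has a
spanning tree $T$ with
\begin{equation}\label{eq:main}
\cov_T(S)\le C\cdot\cov_G(S)\qquad\text{for every nonempty }S\subseteq V .
\end{equation}
We prove this in a geometric form: \emph{every ball of radius $Cr$ in $T$
contains an entire ball of radius $r$ of $G$} (Theorem~\ref{thm:main}). We have
not tried to make $C$ small.

We first give a much simpler algorithm, whose tree satisfies
$\opt_k(T)\le104\,\opt_k(G)$ for every $k$. This is weaker than
\eqref{eq:main}, since the centers are allowed to move. It already answers the
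question about hierarchies.

\subsection{Applications}

\subsubsection{Hierarchical Clustering}

Every connected graph has nested partitions $\Pi_1,\dots,\Pi_n$ in which $\Pi_k$
consists of $k$ connected clusters of strong radius $O(\opt_k(G))$
(Corollary~\ref{cor:hierarchy}). Thus the theorem of Dasgupta and Long holds for
strong radius, with a larger constant. The whole hierarchy is obtained by
deleting the edges of one spanning tree in a suitable order.

\subsubsection{Routing to an Unknown Set of Servers}

Suppose that a network must commit to a routing tree before it learns which
vertices will host a service. With the tree of \eqref{eq:main}, the largest
distance from a client to its nearest server is within a constant of what the
full network offers. This holds even if the servers are chosen by an adversary
who has seen the tree.

\subsubsection{Doubling Dimension}

Suppose that every ball of $G$ can be covered by $2^d$ balls of half its radius.
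Then the same holds in $T$ with $O(d)$ in place of $d$. Indeed, take vertices in a
ball of $T$ of radius $R$ whose pairwise distances in $T$ exceed $R/2$. The balls
of $T$ of radius $R/4$ around them are disjoint, and each contains a ball of $G$
of radius $R/(4C)$. The centers of these smaller balls are more than $R/(4C)$
apart in $G$ and lie in a ball of $G$ of radius $5R/4$. So there are only
$2^{O(d)}$ of them.

\subsubsection{Graphs with Edge Lengths}

If the edges have integer lengths between $1$ and $W$, we subdivide them into unit
edges and build the tree of \eqref{eq:main}. We then keep the original edges that
it contains in full. The result is a spanning tree with
$\cov_T(S)\le C(\cov_G(S)+W/2)$ for every $S$. We do not know whether the
additive term can be removed.

\subsection{Our Techniques}

We grow the tree by attaching pieces that we call \emph{cones}, each by a single
bridge edge. The scheme of recursively joining cone-shaped pieces by bridges,
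while controlling the radius, is due to Elkin, Emek, Spielman and
Teng~\cite{EEST}. Our cones are narrow neighborhoods of shortest paths. As in the
petal decomposition of Abraham and Neiman~\cite{AN}, travel along such a path is
discounted, and the discount pays for detours. Preserved shortest paths also
play a central role in~\cite{BDRRS,CCLST}.

We need the paths to be well separated, and we need the forest they form to be
shallow. Attaching each path to the nearest point of the forest gives the first
property, and following a shortest-path tree gives the second. We choose the
point of attachment by a weighted sum of a depth label and a distance, in the
manner of the Prim--Dijkstra rule~\cite{AHHKK}. The new step is to attach the
paths in increasing order of their starting labels, and to raise all smaller
labels as we go. This keeps the labels Lipschitz and gives both properties.

To obtain \eqref{eq:main}, we surround each path with layers of smaller cones
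before any other path can come near it.

\subsection{The Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:kcenter} states the
guarantee of our basic procedure, \texttt{Advance}, and derives the results on
$k$-center from it. Section~\ref{sec:advance} describes and analyzes the
procedure. Section~\ref{sec:all} proves \eqref{eq:main}, and
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

The graph $G$ is connected and unweighted. It is finite, except that in
Section~\ref{sec:all} we attach an infinite path to it.

\begin{itemize}
\item For a subgraph $H$, we write $\dist_H$ for distance in $H$. The
\emph{ball} $B_H(v,r)$ is the set of vertices within distance $r$ of $v$ in $H$,
where $r\ge0$ is real. We omit the subscript when $H=G$.

\item For a set $U$, $N(U,r)$ is the set of vertices within distance $r$ of $U$
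in $G$.

\item An \emph{extension} of a finite nonempty set $U$ is a finite forest
$F\subseteq G$ that contains $U$ and has exactly one vertex of $U$ in each
component. That vertex is the \emph{root} of the component. The vertices of
$V(F)-U$ are \emph{new}.

\item The \emph{depth} of a vertex in an extension $F$ is its distance in $F$
from its root. The depth of $F$ is the largest depth of a vertex. If $F$ extends
$U$ and $F'$ extends $V(F)$, then $F\cup F'$ extends $U$, and its depth is at
most the sum of the two depths.

\item A vertex of a set or subgraph is \emph{exposed} in it if it has a neighbor
in $G$ outside it. It is then also exposed in every smaller set that contains it.
\end{itemize}

\section{One Spanning Tree for All $k$-Center Costs}\label{sec:kcenter}

In this section we use \texttt{Advance} as a black box. We state its guarantee in
the generality that Section~\ref{sec:all} will require.

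\subsection{Cones and Advances}

\begin{definition}[Cone]\label{def:cone}
Let $P=(y_0,\dots,y_L)$ be a shortest path in $G$, with $L\ge1$. A \emph{cone
along $P$} is a finite tree $K\subseteq G-y_0$ that contains $y_1$ and $y_L$ and
has the following property. Let $K^+$ be $K$ together with the \emph{bridge}
$(y_0,y_1)$. For every vertex $v$ of $K$ there is an $i\in\{1,\dots,L\}$ such that
\begin{equation}\label{eq:cone}
\dist(v,y_i)\le i/4
\qquad\text{and}\qquad
\dist_{K^+}(y_0,v)\le 3i/2 .
\end{equation}
\end{definition}

The path $(y_1,\dots,y_L)$ is itself a cone along $P$. We call it the \emph{bare}
cone.

\begin{lemma}[Advance]\label{lem:advance}
Let $U$ be a finite nonempty set and let $\ell\ge1$. Fix any rule that produces a
cone along each shortest path of length between $1$ and $\ell$. Then
$\mathtt{Advance}(U,\ell)$ builds an extension $F$ of $U$ by attaching disjoint
cones by their bridges, one at a time, so that
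\begin{itemize}
\item[a.] $F$ has depth at most $4\ell$;
\item[b.] every vertex of $N(U,\ell)$ is within distance $\ell/2$ of $V(F)$; and
\item[c.] if a cone along $(y_0,\dots,y_L)$ is attached when the current vertex
set is $Z$, then $y_0\in Z$, $\ell/2<L\le\ell$, and $\dist(y_i,Z)\ge i/3$ for all
$i$.
\end{itemize}
Apart from the calls to the rule, it runs in polynomial time.
\end{lemma}

\subsection{A Coarse-to-Fine Algorithm}

\algbox{
$T=\mathtt{CenterTree}(G,o)$, where $o$ is any vertex.
\begin{enumerate}
\item Let $T$ consist of the vertex $o$.
\item For $j=\lceil\log_2 n\rceil$ down to $0$, set
$T=T\cup\mathtt{Advance}(V(T),2^j)$, using bare cones.
\end{enumerate}}

\begin{theorem}[$k$-Center Tree]\label{thm:kcenter}
In polynomial time, $\mathtt{CenterTree}(G,o)$ returns a spanning tree $T$ with
\[
\opt_k(T)\le104\,\opt_k(G)\qquad\text{for every }k .
\]
\end{theorem}

\begin{proof}
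By Lemma~\ref{lem:advance}(b), every vertex is within $2^{j-1}$ of $T$ after
round $j$. So $T$ is spanning after round $0$.

Fix $k<n$. Let $S$ be an optimal set of centers in $G$, and let
$\rho=\cov_G(S)$, a positive integer. Every vertex other than $o$ enters $T$ as
the vertex $y_i$ of one bare cone. Call it \emph{remote} if $i>6\rho$, and call
$o$ remote as well.

Consider two distinct remote vertices at distance at most $2\rho$ in $G$. They
lie in the same cone, since otherwise Lemma~\ref{lem:advance}(c) would put the
later one more than $2\rho$ from the earlier. A bare cone is a shortest path, so
they are also within $2\rho$ in $T$. For each $s\in S$, choose one remote vertex
in $B(s,\rho)$, if there is one. The chosen set $S'$ has at most $k$ vertices,
and every remote vertex is within $2\rho$ of $S'$ in $T$.

Now let $v$ be any vertex, and choose $j$ with $12\rho\le2^j<24\rho$. The rounds
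numbered below $j$ add total depth less than $4\cdot2^j<96\rho$. So in $T$, the
vertex $v$ is within $96\rho$ of $o$ or of a cone from a round numbered at least
$j$. Such a cone has $L>2^{j-1}\ge6\rho$, so each of its vertices is within
$6\rho$ of a remote vertex along the cone. Hence
$\dist_T(v,S')\le(96+6+2)\rho$.
\end{proof}

\begin{corollary}[Connected Hierarchies]\label{cor:hierarchy}
In polynomial time one can find partitions $\Pi_1,\dots,\Pi_n$ of $V$, each
refining the one before it, such that $\Pi_k$ has $k$ parts and every part
induces a connected subgraph of radius at most $832\,\opt_k(G)$.
\end{corollary}

\begin{proof}
Root the tree $T$ of Theorem~\ref{thm:kcenter} at $o$. For $j\ge1$, call a vertex
a \emph{$j$-head} if it is $o$, or if its depth is a multiple of $2^j$ and it has
a descendant $2^j$ levels below it. Every $(j+1)$-head is a $j$-head, and every
vertex has a $j$-head among its ancestors within distance $2^{j+1}$. List the
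vertices, starting with $o$, so that the $j$-heads form a prefix for every $j$.
Let $\Pi_k$ consist of the components that remain when the parent edges of the
second through $k$th vertices are deleted.

Let $k<n$, and choose $j$ with $2\,\opt_k(T)<2^j\le4\,\opt_k(T)$. Mark $o$, and
for each other $j$-head mark one descendant $2^{j-1}$ levels below it. The marked
vertices are pairwise at least $2^j$ apart in $T$, so there are at most $k$ of
them. Therefore all $j$-heads are among the first $k$ vertices of the list. Each
part of $\Pi_k$ is thus a subtree of depth at most $2^{j+1}\le8\,\opt_k(T)$.
\end{proof}

\section{The Advance Procedure}\label{sec:advance}

The procedure keeps a label $g(v)$ on each vertex of its current set $Z$. The
label is an upper bound on the depth of $v$. The \emph{price} of a vertex $x$ is
\[
\min_{z\in Z}\ \bigl(g(z)+4\,\dist(z,x)\bigr).
\]
We call $x$ \emph{pending} if $x\in N(U,\ell)$ and $\dist(x,Z)>\ell/2$.

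\algbox{
$F=\mathtt{Advance}(U,\ell)$
\begin{enumerate}
\item Set $Z=U$ and $g=0$ on $U$. Let $F$ be the forest on $U$ with no edges.
\item While some vertex is pending:
\begin{enumerate}
\item[a.] For each pending $x$, let $z(x)\in Z$ attain its price. Choose a
pending $x$ for which $\tau=g(z(x))$ is least.
\item[b.] Let $P=(y_0,\dots,y_L)$ be a shortest path from $z(x)$ to $x$, and let
$K$ be the cone along $P$.
\item[c.] For each $w\in Z$, set $g(w)=\max(g(w),\tau)$.
\item[d.] For each $v\in V(K)$, set
$g(v)=\min_{w\in Z}\bigl(g(w)+2\,\dist(w,v)\bigr)$.
\item[e.] Add $K^+$ to $F$, and add $V(K)$ to $Z$.
\end{enumerate}
\end{enumerate}}

We will show that three invariants hold between iterations.
\begin{itemize}
\item[(I1)] $|g(w)-g(w')|\le2\,\dist(w,w')$ for all $w,w'\in Z$.
\item[(I2)] $F$ is an extension of $U$, and each $w\in Z$ has depth at most $g(w)$.
\item[(I3)] Every pending vertex has price at most $4\ell$.
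\end{itemize}

In the next two propositions we consider one iteration and assume that the
invariants hold at its start. We write $g$ for the labels at the start and $g'$
for those at the end. Since $y_0$ attains the price of $x$ and $P$ is a shortest
path,
\begin{equation}\label{eq:price}
g(w)+4\,\dist(w,y_i)\ \ge\ \tau+4i
\qquad\text{for all }w\in Z\text{ and }0\le i\le L .
\end{equation}

\begin{proposition}[Separation]\label{pro:sep}
For all $i$ we have $\dist(y_i,Z)\ge i/3$. In particular, $K$ is disjoint
from $Z$.
\end{proposition}

\begin{proof}
Let $w\in Z$. By (I1), $g(w)\le\tau+2i+2\,\dist(w,y_i)$. Substituting this in
\eqref{eq:price} gives $6\,\dist(w,y_i)\ge2i$. Every vertex of $K$ is within
$i/4<i/3$ of some $y_i$ with $i\ge1$, and so lies outside $Z$.
\end{proof}

\begin{proposition}[Labels Bound Depths]\label{pro:depth}
Every vertex $v$ of $K$ receives depth at most $\min(g'(v),4\ell)$.
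\end{proposition}

\begin{proof}
Take $i$ as in \eqref{eq:cone}. By (I2), the depth of $v$ is at most
$\tau+3i/2$. This is at most $\tau+4L$, the price of $x$, which is at most
$4\ell$ by (I3).

For $w\in Z$, step 2c gives $g'(w)\ge(\tau+g(w))/2$. Using \eqref{eq:price} and
$\dist(v,y_i)\le i/4$, we obtain
\[
g'(w)+2\,\dist(w,v)
\ \ge\ \frac{\tau+g(w)+4\,\dist(w,y_i)-i}{2}
\ \ge\ \tau+\frac{3i}{2}.
\]
Taking the minimum over $w$ shows that $g'(v)\ge\tau+3i/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:advance}]
The invariants hold after step 1. Taking a maximum with a constant preserves
(I1). So does step 2d, which is McShane's extension formula~\cite{McShane}: the
minimum there is a $2$-Lipschitz function of $v$ that agrees with $g'$ on $Z$.
Propositions~\ref{pro:sep} and~\ref{pro:depth} preserve (I2).

For (I3), every pending vertex $x'$ has $g(z(x'))\ge\tau$ by the choice in step
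2a. So step 2c leaves the label of $z(x')$ unchanged, and the price of $x'$ does
not increase. No vertex becomes pending, since $Z$ only grows.

Each iteration adds a pending vertex to $Z$, so there are at most $|N(U,\ell)|$
iterations. Part (b) is the stopping condition, and part (a) follows from
Proposition~\ref{pro:depth}. In part (c), $L>\ell/2$ because $x$ was pending, and
$L\le\ell$ by (I3). The remaining assertion is Proposition~\ref{pro:sep}.
\end{proof}

\section{Preserving Every Covering Radius}\label{sec:all}

A bare cone keeps away from the cones before it, but later cones may divide up
its surroundings. We now replace bare cones by cones that contain whole balls of
$G$, at every scale and near every one of their vertices.

Fix a vertex $o$. Until the proof of Theorem~\ref{thm:main}, $G$ denotes the input
graph with an infinite path attached at $o$. This ensures that there are vertices
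at every distance from every finite nonempty set. We use the constants
\[
\alpha=2^{12},\qquad \beta=16\alpha^2,\qquad A=4\alpha,\qquad \kappa=256A^2 .
\]

\begin{definition}[Plump Tree]\label{def:plump}
Let $j\ge0$ be an integer. A vertex $v$ of a forest $F\subseteq G$ is
\emph{$(j,b)$-served} in $F$ if $B_F(v,b2^j)$ contains a ball of $G$ of radius
$2^j/\kappa$. A tree $K$ is \emph{plump up to $s$} if, whenever $2^j\le s$,
\begin{itemize}
\item[1.] every vertex of $K$ is $(j,\beta+\alpha)$-served in $K$, and
\item[2.] every exposed vertex of $K$ is $(j,\beta)$-served in $K$.
\end{itemize}
\end{definition}

A vertex that is served in a forest is served in every larger forest. We ask for
more of the exposed vertices because later vertices are attached to them. We will
obtain the constant $\beta$ afresh in each construction, and this prevents the
constants from growing with the depth of the recursion.

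\begin{lemma}[Plump Cones]\label{lem:cones}
Along every shortest path of length $L\ge1$ there is a cone that is plump up
to $2L$.
\end{lemma}

The proof is by induction on $L$, through two intermediate constructions. A
\emph{collar} grows a set until it touches a given obstacle, and a \emph{tube} is
a shortest path wrapped in collars of increasing width. From now on
\texttt{Advance} uses the cones of Lemma~\ref{lem:cones}. By
Lemma~\ref{lem:advance}, every cone attached by $\mathtt{Advance}(\cdot,2^j)$ is
then plump up to $2^j$ and has diameter at most $8\cdot2^j$.

\algbox{
$F=\mathtt{Collar}(U,Y)$, where $t=\dist(U,Y)\ge1$.
\begin{enumerate}
\item Let $F$ be the forest on $U$ with no edges.
\item If $t>8$, choose $h$ with $8\cdot2^h<t\le16\cdot2^h$. For $j=h$ down to
$0$, run \emph{phase $j$}:

while $\dist(V(F),Y)>8\cdot2^j$, set $F=F\cup\mathtt{Advance}(V(F),2^j)$.
\item While $\dist(V(F),Y)>1$, attach each vertex at distance $1$ from $V(F)$ to
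$F$ by one edge.
\end{enumerate}}

\begin{lemma}[Collars]\label{lem:collar}
Let $U$ be finite, let $\dist(U,Y)=t\ge1$, and assume Lemma~\ref{lem:cones} for
lengths less than $t$. Then $F=\mathtt{Collar}(U,Y)$ is an extension of $U$ that
is disjoint from $Y$ and contains a neighbor of $Y$. Moreover,
\begin{itemize}
\item[a.] $F$ has depth at most $\alpha t$ and contains $N(U,t/\alpha)$;
\item[b.] for every $j\ge0$, each new vertex either is $(j,\beta+\alpha)$-served
in $F$, or is within distance $\alpha2^j$ in $F$ of an exposed vertex of $U$; and
\item[c.] if $2^j\le t/\alpha$, then every exposed vertex of $F$ is
$(j,\alpha)$-served in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
If $t\le8$, then $F$ has depth $t-1$ and all the claims are immediate. Assume
$t>8$, and call $\dist(V(F),Y)$ the \emph{gap}.

An advance in phase $j$ reduces the gap by at most $4\cdot2^j$, by
Lemma~\ref{lem:advance}(a). It reduces the gap by at least $2^{j-1}$, by
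Lemma~\ref{lem:advance}(b) applied to the vertex at distance $2^j$ along a
shortest path to $Y$. By downward induction on $j$, phase $j$ starts with a gap
in $(8\cdot2^j,16\cdot2^j]$, makes between $1$ and $16$ advances, and ends with a
gap in $(4\cdot2^j,8\cdot2^j]$. Step 3 then adds at most $7$ layers and leaves a
gap of $1$.

Let $S_j$ be the vertex set at the start of phase $j$, so that $S_h=U$. Every
phase makes at least one advance. Applying Lemma~\ref{lem:advance}(b) in phases
$j,j-1,\dots,0$ gives
\begin{equation}\label{eq:absorb}
N(S_j,2^j)\subseteq V(F).
\end{equation}
For $v\in V(F)$, let $u_j(v)$ be the first vertex of $S_j$ on the path from $v$ to
its root. Then
\begin{equation}\label{eq:climb}
\dist_F(v,u_j(v))\ \le\ 7+\sum_{i=0}^{j}16\cdot4\cdot2^i\ \le\ 128\cdot2^j .
\end{equation}
Taking $j=h$ in \eqref{eq:absorb} and \eqref{eq:climb} proves (a).

For (b), let $v$ be new. Its root is exposed in $U$, so \eqref{eq:climb} settles
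the case $j\ge h$. Let $j<h$. If $v\in S_j$, then $v$ lies in a cone that is plump
up to $2^{j+1}$, and we are done. Otherwise $u=u_j(v)$ has a child outside $S_j$,
and so is exposed in $S_j$. If $u\in U$, the second alternative holds. If not,
then $u$ is an exposed vertex of a cone that is plump up to $2^{j+1}$. So $u$ is
$(j,\beta)$-served, and $v$ is $(j,\beta+128)$-served.

For (c), the hypothesis gives $2^{j+8}\le t/16\le2^h$. Let $v$ be exposed in $F$.
By \eqref{eq:absorb}, $\dist(v,S_{j+8})\ge256\cdot2^j$. By \eqref{eq:climb}, it
follows that $u_j(v)\notin S_{j+8}$. Thus $u_j(v)$ lies in a cone attached in one
of the phases $j+1,\dots,j+8$. This cone has diameter at most $8\cdot2^{j+8}$.
Being plump, it contains a ball of $G$ of radius $2^j/\kappa$. Hence $v$ is
$(j,128+2048)$-served.
\end{proof}

\algbox{
$R=\mathtt{Tube}(Q,Y)$, where $Q$ is a shortest path and $t=\dist(Q,Y)\ge2$.
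\begin{enumerate}
\item Set $U_0=V(Q)$, and choose $q$ with $t/4<2^q\le t/2$.
\item For $s=0,\dots,q$:
\begin{enumerate}
\item[a.] If $s<q$, set $Y_s=\{v:\dist(v,U_s)\ge2^s\}$. If $s=q$, set $Y_s=Y$.
\item[b.] Set $F_s=\mathtt{Collar}(U_s,Y_s)$ and $U_{s+1}=V(F_s)$.
\end{enumerate}
\item Set $R=Q\cup F_0\cup\dots\cup F_q$.
\end{enumerate}}

\begin{lemma}[Tubes]\label{lem:tube}
Let $Q$ be a shortest path, possibly a single vertex, with $\dist(Q,Y)=t\ge2$.
Assume Lemma~\ref{lem:cones} for lengths less than $t$. Then
$R=\mathtt{Tube}(Q,Y)$ is a tree that contains $Q$, is disjoint from $Y$, and
contains a neighbor of $Y$. Every vertex of $R$ is within $At$ of $Q$ in $R$, and
$R$ is plump up to $\kappa t/A$. Furthermore,
\begin{equation}\label{eq:axis}
B(y,2^s/\alpha)\subseteq B_R(y,11\alpha2^s)
\qquad\text{for all }y\in V(Q)\text{ and }0\le s\le q .
\end{equation}
\end{lemma}

\begin{proof}
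Let $t_s=\dist(U_s,Y_s)$. For $s<q$ we have $t_s=2^s$ and
$U_{s+1}\subseteq N(U_s,2^s)$. Hence $U_q\subseteq N(V(Q),t/2)$, and
$t/2\le t_q\le t$. In all cases $2^s\le t_s\le\min(4\cdot2^s,t)$, so
Lemma~\ref{lem:collar} applies to each collar. The first assertion follows.

By Lemma~\ref{lem:collar}(a), $U_{s+1}$ contains $N(V(Q),2^s/\alpha)$, and each
of its vertices is within $5\alpha2^s$ of $Q$ in $R$. For $s=q$, this distance is
at most $At$. To prove \eqref{eq:axis}, let $v\in B(y,2^s/\alpha)$, and let $y'$
be the vertex of $Q$ nearest to $v$ in $R$. Then $\dist_R(v,y')\le5\alpha2^s$ and
$\dist(y,y')\le6\alpha2^s$. Since $Q$ is a shortest path,
$\dist_R(y,y')=\dist(y,y')$.

It remains to prove plumpness. Let $2^j\le\kappa t/A$, and put $s=\min(q,j+12)$.
Since $t/A<2^q/\alpha$, we have
\[
2^j/\kappa\le2^s/\alpha\qquad\text{and}\qquad 2^s\le\alpha2^j .
\]
Every vertex of $U_{s+1}$ is within $5\alpha2^s$ of $Q$ in $R$, so by
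\eqref{eq:axis} it is $(j,16\alpha^2)$-served. As $\beta=16\alpha^2$, we are done
if $s=q$.

Otherwise $2^s=\alpha2^j$, and Lemma~\ref{lem:collar}(c) applies to $F_i$ for all
$s\le i\le q$. So the exposed vertices of each of $U_{s+1},\dots,U_{q+1}$ are
$(j,\alpha)$-served. These include the exposed vertices of $R$. Finally, a vertex
of $R$ outside $U_{s+1}$ is new in some $F_i$ with $i>s$. By
Lemma~\ref{lem:collar}(b), either it is $(j,\beta+\alpha)$-served, or it is within
$\alpha2^j$ of an exposed vertex of $U_i$. In the second case it is
$(j,2\alpha)$-served.
\end{proof}

A cone is now a chain of tubes whose widths grow in proportion to their distance
from the bridge.

\algbox{
$K=\mathtt{Cone}(y_0,\dots,y_L)$
\begin{enumerate}
\item If $L<128A$, return the bare cone.
\item Set $L'=\lceil L/2\rceil$, $K'=\mathtt{Cone}(y_0,\dots,y_{L'})$ and
$t=\lfloor L/(64A)\rfloor$.
\item Let $p$ be the largest index with $\dist(y_p,V(K'))\le t$, and set
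$Q=(y_p,\dots,y_L)$.
\item Set $R=\mathtt{Tube}(Q,V(K'))$. Return $K'\cup R$ together with one edge
between $K'$ and $R$.
\end{enumerate}}

\begin{proof}[Proof of Lemma~\ref{lem:cones}]
We prove by induction on $L$ that $K=\mathtt{Cone}(y_0,\dots,y_L)$ is a cone, that
it is plump up to $2L$, and that all its vertices $v$ satisfy
\begin{equation}\label{eq:size}
\dist(y_0,v)\le65L/64
\qquad\text{and}\qquad
\dist_{K^+}(y_0,v)\le5L/4 .
\end{equation}
If $L<128A$, then $2L/\kappa<1$. The balls in Definition~\ref{def:plump} are then
single vertices, and there is nothing to prove.

Let $L\ge128A$. Then $t\ge2$, $L/128\le At\le L/64$, and $L/2\le L'\le5L/8$. We
have $p\ge L'$ because $y_{L'}\in V(K')$. By \eqref{eq:size} for $K'$, we also
have $p\le65L'/64+t<L$. The maximality of $p$ now gives $\dist(Q,V(K'))=t$. As
$t<L$, Lemma~\ref{lem:tube} applies, and $K$ is a tree that contains $y_1$
and $y_L$.

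The vertices of $K'$ satisfy \eqref{eq:cone} and \eqref{eq:size} by induction. Let
$v\in V(R)$, and let $y_i$ be the vertex of $Q$ nearest to $v$ in $R$. Then
$i\ge L'\ge L/2$ and $\dist_R(v,y_i)\le L/64$. This gives $v\ne y_0$ and the first
inequalities of \eqref{eq:cone} and \eqref{eq:size}.

Let $(w',w)$ be the edge from $K'$ to $R$, and let $y_m$ be the vertex of $Q$
nearest to $w$ in $R$. Then
\[
L'\ \le\ m\ \le\ \dist(y_0,w')+1+L/64\ \le\ L'+3L/64 .
\]
So $|i-m|\le i-L'+3L/64$. Walking from $y_0$ through $w'$, $w$, $y_m$ and $y_i$ to
$v$, we find
\[
\dist_{K^+}(y_0,v)
\ \le\ \frac{5L'}{4}+1+\frac{L}{64}+|i-m|+\frac{L}{64}
\ \le\ i+\frac{L'}{4}+\frac{6L}{64}
\ \le\ i+\frac L4 .
\]
This is at most $3i/2$ and at most $5L/4$, as required.

For plumpness, let $2^j\le2L$. The tube $R$ is plump up to $\kappa t/A\ge2L$, so
its vertices are served as required. If $2^j\le2L'$, then so are the vertices of
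$K'$, by induction. If $2^j>2L'\ge L$, then by \eqref{eq:size} the whole tree $K$
has diameter at most $3\cdot2^j$. It contains a ball of radius $2^j/\kappa$
inside $R$, so all its vertices are $(j,3)$-served.
\end{proof}

\begin{theorem}[Covering Tree]\label{thm:main}
There is an absolute constant $C$ with the following property. Given a finite
connected graph $G$, one can find in polynomial time a spanning tree $T$ such
that, for every vertex $v$ and every $r\ge0$, some vertex $c$ satisfies
\[
B_G(c,r)\subseteq B_T(v,Cr).
\]
Consequently, $\cov_T(S)\le C\cdot\cov_G(S)$ for every nonempty $S\subseteq V$.
\end{theorem}

\begin{proof}
Attach the infinite path at $o$, and let $Y$ consist of its vertex at distance
$t=2An$ from $o$. Let $R=\mathtt{Tube}((o),Y)$. Here $2^q>2\alpha n$, so $R$
contains all of $V$ by \eqref{eq:axis}. A simple path between vertices of $V$
never enters the attached path. So the restriction $T$ of $R$ to $V$ is a spanning
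tree of $G$, and its distances agree with those of $R$.

It suffices to treat integers $r$ with $1\le r\le n$. Choose $j$ with
$\kappa r\le2^j<2\kappa r$. Since $R$ is plump up to $2\kappa n$, the ball
$B_R(v,(\beta+\alpha)2^j)$ contains the ball of radius $r$ around some vertex $c$
of the enlarged graph. If $c\in V$, we are done.

Otherwise the path in $R$ from $v$ to $c$ passes through $o$, and so
$\dist_T(v,o)\le(\beta+\alpha)2^j$. Applying \eqref{eq:axis} with
$\alpha r\le2^s<2\alpha r$ gives $B_G(o,r)\subseteq B_T(o,22\alpha^2r)$, and we
use $o$ in place of $c$. In both cases
$C=2\kappa(\beta+\alpha)+22\alpha^2$ suffices.

If $\cov_G(S)=r$, then every ball of $G$ of radius $r$ meets $S$. Hence so does
every ball of $T$ of radius $Cr$.

We finally bound the running time. The tree $R$ avoids $Y$, so it has $O(n)$
vertices. Each call to \texttt{Cone} contributes a nonempty path of its own,
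namely the bare cone of step 1 or the path $Q$ of step 3. Nothing that is built is
discarded, so these paths are disjoint subgraphs of $R$. There are therefore
$O(n)$ calls to \texttt{Cone}, and $O(n)$ calls to \texttt{Tube}. Each tube has
$O(\log n)$ collars, and each collar makes $O(\log n)$ calls to \texttt{Advance}.
All the distances involved are $O(n)$, so only $O(n)$ vertices of the attached
path need to be stored.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our constant-factor bounds are for edges of unit length. With general lengths we
lose an additive term proportional to the longest edge. The reason is that, after
subdivision, the ball that serves a vertex may lie inside a long edge. Does
\eqref{eq:main} hold for all weighted graphs?

The maximum in the definition of the covering radius cannot be replaced by a sum.
Let $T$ be a spanning tree of a $3$-regular expander. Delete an edge that splits
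$T$ into two parts of size $\Omega(n)$, and let $S$ be the larger part. The
distances to $S$ sum to $O(n)$ in the graph and to $\Omega(n\log n)$ in $T$. We do
not know whether a factor of $O(\log n)$ can always be attained for sums. This
example also does not decide whether Theorem~\ref{thm:kcenter}, in which the
centers may move, has an analogue for $k$-median.

Lastly, the constant in Theorem~\ref{thm:main} is very large. It would be useful
to have a construction with a constant closer to that of
Theorem~\ref{thm:kcenter}, and one that runs in nearly linear time.

\end{document}
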